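\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\ed}{{\rm d}}
\newcommand{\der}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathfrak I_{\rm d}}
\newcommand{\Igend}{\mathfrak I^{\rm gen}_{\rm d}}
\newcommand{\Idv}{\mathfrak I_{\rm dv}}
\newcommand{\Ifs}{\mathfrak I_{\rm fs}}
\newcommand{\IJ}{\mathfrak I_{\rm JMUMS}}
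\newcommand{\IA}{\mathfrak I_A}
\newcommand{\IC}{\mathfrak I_C}

\begin{document}
\title[The exact range of universality of integrable deformations]{On the exact range of universality of integrable deformations of degenerate Birkhoff normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the germs of integrable deformations of a system $Y'=(A_o+B_o/z)Y$ in which $A_o$ is diagonalizable with repeated eigenvalues. G.\,Cotti proved that the deformation constructed by C.\,Sabbah induces the deformations which are both generic and holomorphically diagonalizable. We determine exactly which deformations it induces. If no two formal exponents attached to the same eigenvalue of $A_o$ have a rational difference, they are precisely those whose pole part is diagonalizable on a dense set. Otherwise, no countable set of deformations induces all the holomorphically diagonalizable ones. The proof rests on a structure theorem, valid in every rank: all integrable deformations split formally into exponential twists of regular singular ones if and only if none of these differences lies in $\Q\setminus\Z$. We also find all the systems with $A_o$ diagonalizable which have a universal deformation.
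\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent 1.1.\,\,\,{\bf Integrable deformations of Birkhoff normal forms. }
Let $A_o,B_o\in M(n,\C)$, and let $\nabla^o$ be the connection whose horizontal sections solve
\begin{equation}\label{bnf}
\frac{d}{dz}Y=\Big(A_o+\frac1zB_o\Big)Y.
\end{equation}
Such systems are the solutions of Riemann--Hilbert--Birkhoff problems of Poincar\'e rank one. Every integrable deformation of $\nabla^o$ over a germ of complex manifold $(X,x_o)$ is isomorphic to exactly one compatible system
\[
\der_zY=\Big(A(x)+\frac1zB_o\Big)Y,\qquad \ed Y=z\,C(x)Y,\qquad A(x_o)=A_o,
\]
where $\ed$ is the differential on $X$ \cite[Th.\,VI.2.1]{Sab07}. The matrix $A$ is the {\it pole part}, and the matrix of 1-forms $C$ is the {\it deformation part}. As in \cite[App.\,A]{Cot21}, isomorphisms of deformations are the identity over $x_o$. A deformation is {\it versal} if it induces every other one by a base change, and {\it universal} if moreover the base change is always unique.
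\vskip2mm
\noindent{\bf Question 1} (\cite[\S4.3]{Cot21}){\bf :} {\it Which systems \eqref{bnf} have a universal deformation?}
\vskip2mm
B.\,Malgrange proved that one exists if $A_o$ has a single Jordan block for each eigenvalue \cite{Mal83,Mal86}. For simple spectrum it is the isomonodromic deformation of M.\,Jimbo, T.\,Miwa and K.\,Ueno \cite{JMU81}. For $n=2$, C.\,Hertling classified all integrable deformations \cite{Her21}.
\vskip2mm
\noindent 1.2.\,\,\,{\bf Sabbah's deformation, and Cotti's theorem. }
Let $A_o$ be diagonalizable, with distinct eigenvalues $u_r$ and eigenspaces $V_r$. Let $B_r\in{\rm End}(V_r)$ be the diagonal blocks of $B_o$. We call the eigenvalues of $B_r$, listed with multiplicity, the {\it exponents at $u_r$}. Denoting all the exponents by $b_1,\dots,b_n$, we set
\[
\mc D:=\{\,b_i-b_j\ :\ i\neq j,\text{ and $b_i,b_j$ are exponents at the same $u_r$}\,\}.
\]
The {\it Property PNR} (partial non-resonance) requires that each $B_r$ be diagonalizable and that $\mc D\cap\Z\subseteq\{0\}$. Under this assumption C.\,Sabbah constructed an integrable deformation whose parameters are the $n$ eigenvalues of the pole part \cite[Th.\,4.9]{Sab21a}. G.\,Cotti \cite{Cot21} compared the class $\IJ$ of the deformations induced by it with the following classes:
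\begin{itemize}
\item $\Id$, the deformations for which $A$ and $C$ are holomorphically diagonalizable near $x_o$;
\item $\Igend\subseteq\Id$, those for which the eigenvalues $f_1,\dots,f_n$ of $A$ have pairwise distinct differentials at $x_o$;
\item $\Ifs$, those having a {\it formal simplification}, that is, a gauge transformation $\sum_{k\geq0}\Phi_k(x)z^{-k}$, formal in $z^{-1}$ and holomorphic in $x$, from a diagonal system with solutions $e^{zf_i(x)}z^{b_i}$;
\item $\Idv$, an intermediate class recalled in Appendix \ref{appstrict}.
\end{itemize}
His main results \cite[Th.\,4.22, 4.24, 4.30]{Cot21} give the uniqueness of the base change and the inclusions
\begin{equation}\label{chain}
\Igend\subseteq\IJ\subseteq\Ifs\subseteq\Idv\subseteq\Id .
\end{equation}
\noindent{\bf Question 2:} {\it Which class is $\IJ$? Are genericity and holomorphic diagonalizability needed for a deformation to belong to it?}
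\vskip2mm
\noindent 1.3.\,\,\,{\bf Results. }
The main result, Theorem \ref{thuniv}, answers Question 2. Let $\IA$ (resp.\ $\IC$) be the class of deformations for which $A(x)$ (resp.\ every value of $C$ at $x$) is diagonalizable for $x$ in a dense subset of a neighborhood of $x_o$. No condition is put on the differentials of the eigenvalues, and neither eigenvalues nor eigenvectors are assumed to be holomorphic at $x_o$.

In place of the Property PNR we only assume that \eqref{bnf} can be diagonalized by some $F\in GL(n,\C[[z^{-1}]])$. This is necessary for $\Ifs$ to be non-empty. Each such $F$ gives a deformation $\nabla^F$, and Sabbah's deformation is one of these. We prove the following.
\begin{enumerate}
\item $\nabla^F$ induces exactly the deformations with a formal simplification restricting to $F$ at $x_o$. If $\mc D\cap\Z=\emptyset$, then $\IJ=\Ifs$.
\item If $\mc D\cap\Q\subseteq\Z$, then $\Ifs=\Idv=\Id=\IC$. Otherwise $\Ifs\neq\Id$.
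\item If $\mc D\cap\Q=\emptyset$, then
\[
\IJ=\Ifs=\Idv=\Id=\IA=\IC .
\]
Otherwise no countable set of deformations induces all the elements of $\Id$.
\end{enumerate}
For given $A_o$, the hypothesis $\mc D\cap\Q=\emptyset$ holds for all $B_o$ outside countably many hypersurfaces. We also confirm the expectation of \cite[Rem.\,4.23]{Cot21} that each of the last two inclusions in \eqref{chain} can be strict.

The second result, Theorem \ref{thstr}, concerns {\it all} integrable deformations, and is the main step towards (2) and (3). It says that $\mc D\cap\Q\subseteq\Z$ if and only if every integrable deformation is, formally in $z^{-1}$ and holomorphically in $x$, a direct sum
\[
\bigoplus\nolimits_\alpha e^{zf_\alpha(x)}\otimes R_\alpha ,
\]
where each $R_\alpha$ is a family of lattices in a fixed regular singular connection. The existence of the splitting is proved more generally for connections of exponential type, whose pole part need not be diagonalizable.

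The third result, Theorem \ref{thQ1}, answers Question 1 for every diagonalizable $A_o$. A universal deformation exists if and only if, for each $r$, either $\dim V_r=1$, or $\dim V_r=2$ and $B_r$ is not diagonalizable.

\begin{rem}
The relation with earlier work is as follows.
\begin{enumerate}
\item Sabbah proved that meromorphic flat bundles with a {\it prescribed} formal model $\bigoplus e^{zf_\alpha}\otimes R_\alpha$ correspond locally to their restrictions to one point \cite[\S1]{Sab21a}. Point (1) above is essentially a version of this for lattices, with a different proof. The main novelty here is that the formal model is proved to exist. This was known under the vanishing conditions of G.\,Cotti, B.\,Dubrovin and D.\,Guzzetti, when the eigenvalues are coordinates \cite[Prop.\,19.3]{CDG19}, and for $\Igend$ under the Property PNR \cite{Cot21}. Deformations inside one stratum of the coalescence locus are studied in \cite{Guz22}. A link between relations among monodromies and vanishing of Stokes entries is used in \cite{Sab21b}.
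\item In rank two, Theorem \ref{thQ1} is due to Hertling, who also found that the difference of the exponents constrains the possible deformations \cite[Th.\,6.2, Cor.\,8.3, Th.\,8.5]{Her21}. We claim no novelty for $n=2$.
\item We do not list the families of lattices $R_\alpha$, and we do not classify all deformations when $\mc D$ meets $\Q\setminus\Z$. Question 1 is not addressed for non-diagonalizable $A_o$.
\end{enumerate}
\end{rem}

\noindent 1.4.\,\,\,{\bf Structure of the paper. }
Section \ref{secred} reduces the problem to deformations of regular singular connections. In Section \ref{secreg} these are split, by following the growth rates of solutions along a loop around $x_o$. Section \ref{secuniv} contains the three main theorems. Appendix \ref{app} gives examples.

\section{Reduction to regular singular connections}\label{secred}

\subsection{Transport matrices}
We use coordinates on $X$ centered at $x_o$, and operator norms of matrices. By a {\it connection} we mean a matrix $\mc A_o(z)=A_o+B_oz^{-1}+\cdots$ holomorphic at $z=\infty$, standing for the system $\der_zY=\mc A_oY$. The substitution $Y=G\wt Y$ changes a matrix $\wt{\mc A}$ into
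\[
G[\wt{\mc A}]:=\der_zG\,G^{-1}+G\wt{\mc A}G^{-1}.
\]

\begin{defn}
An {\it (integrable) deformation} of $\mc A_o$ is a compatible system
\[
\der_zY=\mc A(z,x)Y,\qquad \ed Y=z\,\mc C(z,x)Y,
\]
with $\mc A,\mc C$ holomorphic near $(\infty,x_o)$ and $\mc A(z,x_o)=\mc A_o(z)$. Its pole and deformation parts are $A=\mc A(\infty,\cdot)$ and $C=\mc C(\infty,\cdot)$.

A {\it formal equivalence} from a deformation of $\wt{\mc A}_o$ to a deformation of $\mc A_o$ is a series $G=\sum_{k\geq0}G_k(x)z^{-k}$, with all $G_k$ holomorphic on one neighborhood of $x_o$ and $G_0$ invertible, such that $Y=G\wt Y$ carries the first system to the second. We say that $G$ {\it lies over} $F=G(\cdot,x_o)$. An {\it isomorphism} is a convergent equivalence over $I$.
\end{defn}

A formal equivalence conjugates the pole and deformation parts by $G_0$.

\begin{defn}
A {\it transport matrix} for $\mc A_o$ is a holomorphic map $T\colon\C\times U\to GL(n,\C)$, with $U$ a small ball around $x_o$, such that
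\[
T(0,x)=T(z,x_o)=I,\qquad \ed T\,T^{-1}=z\,C(x),\qquad T[\mc A_o]\text{ is holomorphic at }z=\infty,
\]
where $C$ does not depend on $z$. It defines the deformation $(T[\mc A_o],C)$.
\end{defn}

If $T[\mc A_o]=A+Bz^{-1}+\cdots$, compatibility gives
\begin{equation}\label{int}
\ed C=0,\qquad C\wedge C=0,\qquad [A,C]=0,\qquad \ed A=C+[C,B].
\end{equation}
For \eqref{bnf}, inspection at $z=0$ shows that $T[\mc A_o]=A+B_o/z$. Integrating $\ed T=zCT$ along segments from $x_o$, we find $c>0$ such that, near $x_o$,
\begin{equation}\label{est}
T^{\pm1}=\sum_{k\geq0}T^\pm_k(x)z^k,\qquad |T^\pm_k(x)|\leq (c|x|)^k/k!\,.
\end{equation}
Thus the Taylor coefficients of $T^{\pm1}$ in $x$ are polynomials in $z$, and $T$ is a unit of the ring $\mc R:=M\big(n,\C((z^{-1}))\big)[[x]]$.

\begin{lem}\label{lemrig}$\quad$
\begin{enumerate}
\item If $G$ is a formal equivalence over $F$ from a transport matrix $\wt T$ to a transport matrix $T$, then $TF=G\wt T$ in $\mc R$. Moreover $T$ is determined by $\wt T$ and $F$.
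\item Every deformation is isomorphic to the one defined by a unique germ of transport matrix.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both $TF$ and $G\wt T$ solve $\ed H=zCH$ and equal $F$ at $x_o$, so they agree. If $(T',G')$ is a second such pair, then $T'T^{-1}=G'G^{-1}$. The left side is $I$ plus positive powers of $z$, and the right side has no positive powers. So $T'=T$.

(2) This is standard, cf.\ \cite[Th.\,VI.2.1]{Sab07}. Let $H$ solve $\ed H=z\mc CH$ with $H(z,x_o)=I$, for $|z|$ large. Then $\mc A=H[\mc A_o]$. On a fixed large circle, $H$ is close to $I$ for $x$ near $x_o$. Hence it has a Birkhoff factorization $H=GT$, holomorphic in $x$, with $G$ holomorphically invertible outside the circle (including $\infty$), $T$ inside, and $T(0,x)=I$. Then $T=G^{-1}H$ is entire in $z$, and $T[\mc A_o]=G^{-1}[\mc A]$. The form $\ed T\,T^{-1}$ is entire, is $O(z)$ at infinity and vanishes at $z=0$, so it equals $zC(x)$. Uniqueness follows from (1).
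\end{proof}

From now on we identify deformations with transport matrices.

\subsection{Gevrey gauge transformations}
A series $\sum_kF_kz^{-k}$ is {\it Gevrey} if $|F_k|\leq c^{k+1}k!$ for some $c$. Scalar Gevrey series form a local ring, so the inverse of a Gevrey element of $GL(n,\C[[z^{-1}]])$ is Gevrey.

The relation $TF=G\wt T$ is the familiar dressing action of a loop group. The next theorem says that it preserves convergence in $x$ although $F$ may diverge. Estimates in a similar spirit are used for Givental's action in \cite{CI15}.

\begin{thm}\label{thgev}
Let $\mc A_o,\wt{\mc A}_o$ be connections, and let $F\in GL(n,\C[[z^{-1}]])$ be Gevrey with $\mc A_o=F[\wt{\mc A}_o]$. Every deformation $\wt T$ of $\wt{\mc A}_o$ is formally equivalent over $F$ to a unique deformation $F_*\wt T$ of $\mc A_o$. The map $F_*$ is bijective and commutes with base change.
\end{thm}

\begin{proof}
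By Lemma \ref{lemrig} only existence needs a proof; the inverse of $F_*$ is then $(F^{-1})_*$. For $\ep>0$, let $\mc P_\ep$ and $\mc N_\ep$ be the Banach spaces of matrix series $p=\sum_{a\geq0}p_az^a$ and $g=\sum_{b\geq0}g_bz^{-b}$ with norms
\[
\|p\|_\ep=\sum_a|p_a|\,a!\,\ep^{-a},\qquad |g|_\ep=\sum_b|g_b|\,\ep^b/b!\,.
\]
Write $[\,\cdot\,]_+$ for the terms of degree $>0$ in $z$, and $[\,\cdot\,]_-$ for those of degree $\leq0$. The inequalities $1\leq\binom ka$ and $\binom ka\ep^a\eta^{k-a}\leq(\ep+\eta)^k$, applied to monomials, give
\begin{equation}\label{norms}
\|pq\|_{\ep+\eta}\leq\|p\|_\ep\|q\|_\eta,\qquad
\|[pg]_+\|_\ep\leq\|p\|_\ep|g|_\ep,\qquad
|[pg]_-|_\eta\leq\|p\|_\ep|g|_{\ep+\eta},
\end{equation}
and the same with $gp$ in place of $pg$.

Choose $\ep$ with $F^{\pm1}\in\mc N_{4\ep}$. By \eqref{est}, $\wt T^{\pm1}$ are holomorphic functions of $x$ near $x_o$ with values in $\mc P_\ep$. For $p\in\mc P_{2\ep}$ we have $[pF]_-\in\mc N_{2\ep}$. So, by \eqref{norms},
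\[
q_x(p):=-\big[[pF]_-\wt T^{-1}\big]_+\wt T,\qquad L_x(p):=\big[q_x(p)F^{-1}\big]_+
\]
are bounded operators on $\mc P_{2\ep}$, holomorphic in $x$ and vanishing at $x_o$. For $x$ near $x_o$ set
\[
T:=(1-L_x)^{-1}(I)\in\mc P_{2\ep},\qquad G:=\big[[TF]_-\wt T^{-1}\big]_-\in\mc N_\ep .
\]
Both are holomorphic in $x$, with $T(0,x)=T(z,x_o)=I$ and $G(\cdot,x_o)=F$.

The Taylor coefficients of $L_x$ take values in polynomials. Hence those of $T=I+L_x(T)$ are polynomials, and we may compute in $\mc R$. Put $q=q_x(T)$, so that $T-I=[qF^{-1}]_+$. Since $F$ has no positive powers,
\[
[TF]_+=\big[[qF^{-1}]_+F\big]_+=[q]_+=q .
\]
Therefore $TF\wt T^{-1}=q\wt T^{-1}+[TF]_-\wt T^{-1}=G$. It follows that
\[
\ed T\,T^{-1}=\ed G\,G^{-1}+zG\wt CG^{-1},\qquad T[\mc A_o]=G\big[\wt T[\wt{\mc A}_o]\big].
\]
In the first identity the left side has only powers $z^k$ with $k\geq1$, and the right side only powers with $k\leq1$. So $\ed T=zCT$, where $C$ is the differential of the coefficient of $z$ in $T$. In particular $T$ is invertible. The second identity shows that $T[\mc A_o]$ has no positive powers of $z$. Thus $T$ is a transport matrix, and $G$ is the required equivalence.
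\end{proof}

\subsection{Reduction to the blocks}\label{secblocks}
Let $u_r$ be the distinct eigenvalues of $A_o$. By the splitting lemma \cite[\S11]{Was65}, an element of $GL(n,\C[[z^{-1}]])$ brings $\mc A_o$ to the form $\bigoplus_r(u_r+\widehat{\mc L}_r)$, where $\widehat{\mc L}_r$ is a formal series with nilpotent constant term.

\begin{defn}
$\mc A_o$ is of {\it exponential type} if each $\widehat{\mc L}_r$ is regular singular, that is, $\widehat{\mc L}_r=\widehat S_r[J_r/z]$ with $J_r$ constant and $\widehat S_r$ invertible over $\C((z^{-1}))$. It has a {\it fractional resonance} if two eigenvalues of the same $J_r$ differ by an element of $\Q\setminus\Z$.
\end{defn}

If $A_o$ is diagonalizable, then $\widehat{\mc L}_r=B_r/z+O(z^{-2})$. So $\mc A_o$ is of exponential type, and it has no fractional resonance if and only if $\mc D\cap\Q\subseteq\Z$.

Let $\mc A_o$ be of exponential type. Truncate $\widehat S_r$ to a Laurent polynomial $S_r$ with $\widehat S_rS_r^{-1}=I+O(z^{-2})$, and put $\mc L_r=S_r[J_r/z]$. We obtain
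\begin{equation}\label{model}
\mc A_o=F[\wt{\mc A}_o],\qquad \wt{\mc A}_o=\bigoplus\nolimits_r(u_r+\mc L_r),\qquad F\in GL(n,\C[[z^{-1}]]),
\end{equation}
where the $\mc L_r$ are convergent regular singular connections.

Every $F$ as in \eqref{model} is Gevrey. Indeed, by the Maillet--Ramis theorem \cite{Ram84}, a power series solution of a meromorphic linear system is Gevrey if all the non-zero determining factors of the system have degree one. The series $F$ solves $\der_zF=\mc A_oF-F\wt{\mc A}_o$, whose determining factors are the $(u_r-u_s)z$.

\begin{thm}\label{thred}
Given \eqref{model}, the map $(T_r)_r\mapsto F_*\big(\bigoplus_rT_r\big)$ is a bijection from tuples of deformations of the $\mc L_r$ over $(X,x_o)$ to deformations of $\mc A_o$ over $(X,x_o)$. It commutes with base change.
\end{thm}

\begin{proof}
The connections $\mc L_r$ and $u_r+\mc L_r$ have the same transport matrices. By Theorem \ref{thgev}, it suffices to prove that every transport matrix $T$ for $\wt{\mc A}_o$ is block diagonal. Suppose that this holds for the Taylor coefficients of order $<k$ in $x$. Then it holds for those of $\mc A=T[\wt{\mc A}_o]$. Let $\tau$ be the off-block part of a Taylor coefficient of $T$ of order $k$. It is a polynomial in $z$ with $\tau(0)=0$. From $\der_zT+T\wt{\mc A}_o=\mc AT$ we see that $\der_z\tau+[\tau,\wt{\mc A}_o]$ has no positive powers of $z$. If $\tau\neq0$, its top coefficient therefore commutes with $\wt{\mc A}_o(\infty)$. This is impossible, because the blocks of $\wt{\mc A}_o(\infty)$ have disjoint spectra.
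\end{proof}

Formal and non-archimedean decompositions of a related kind are proved in \cite{HYZZ24}.

\section{Deformations of a regular singular connection}\label{secreg}

In this section $\mc L$ is a regular singular connection of rank $n$. We fix a fundamental solution $Y_o$, with monodromy $Y_o(e^{2\pi i}z)=Y_o(z)M$. A deformation $T$ of $\mc L$ has the fundamental solution $Y=TY_o$. It is single-valued in $x$, and has monodromy $M$ in $z$.

\subsection{Growth of solutions}
We use the following form of the roughness theorem for exponential dichotomies.

\begin{lem}[{\cite[Lectures 2 and 4]{Cop78}}]\label{lemdich}
Let $Z(s)$ be a fundamental solution of $Z'=(N+o(1))Z$ on a real half-line, $s\to+\infty$, with $N$ constant. Let $\kappa\in\R$ differ from the real parts of the eigenvalues of $N$. Put $h_v=\limsup s^{-1}\log|Z(s)v|$. Then $h_v\neq\kappa$ for all $v$. The dimension of the subspace $W=\{v:h_v<\kappa\}$ is the number of eigenvalues with real part $<\kappa$. For every projector $\Pi$ with image $W$, the matrix $Z\Pi Z^{-1}$ is bounded.\qed
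\end{lem}

In particular, a connection whose solutions have polynomial growth has nilpotent pole part. So $A(x_o)$ is nilpotent.

\begin{defn}
A deformation is {\it prepared of order $\rho>0$} on an open set $X^*$ if there are a gauge transformation $S(z,x)$, possibly ramified in $z$, and a holomorphic matrix $N(x)$, such that $S^{\pm1}$ have polynomial growth and $Z=S^{-1}Y$ satisfies
\begin{equation}\label{prep}
z\der_zZ=\rho z^\rho\big(N(x)+o(1)\big)Z,\qquad \ed Z=O(z^\rho)Z,\qquad z\to\infty.
\end{equation}
The estimates are uniform in $\arg z$ and locally uniform in $x\in X^*$.
\end{defn}

Every deformation is prepared of order $1$ on its whole base, with $S=I$ and $N=A$. For a prepared deformation and $\theta,\kappa\in\R$, set
\[
h_v(\theta,x)=\limsup_{r\to\infty}r^{-\rho}\log|Y(re^{i\theta},x)v|,\qquad W(\theta,x,\kappa)=\{v\in\C^n:h_v(\theta,x)<\kappa\}.
\]
Replacing $Y$ by $Z$ does not change $h_v$. Let $\mc U\subseteq\R\times X^*\times\R$ be the open set of the $(\theta,x,\kappa)$ such that $\kappa$ is not the real part of an eigenvalue of $e^{i\rho\theta}N(x)$.

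\begin{lem}\label{lemconst}
The subspace $W$ is constant on each connected component of $\mc U$, and $W(\theta-2\pi,x,\kappa)=M\,W(\theta,x,\kappa)$.
\end{lem}

\begin{proof}
Let $v\neq0$. By \eqref{prep} and Gronwall's inequality, $h_v$ is finite and locally Lipschitz in $(\theta,x)$. On the ray $\arg z=\theta$, with $s=r^\rho$, we have $\der_sZ=(e^{i\rho\theta}N+o(1))Z$. By Lemma \ref{lemdich}, $h_v-\kappa$ does not vanish on $\mc U$, so its sign is constant on each component. The last claim follows from $h_v(\theta+2\pi,x)=h_{Mv}(\theta,x)$.
\end{proof}

To a point $(\theta,x,\kappa)\in\mc U$ we attach the two subspaces
\[
W_+=W(\theta,x,\kappa),\qquad W_-=W(\theta+\pi/\rho,\,x,\,-\kappa).
\]

\begin{lem}\label{lemsplit}
We have $\C^n=W_+\oplus W_-$. Let $\Pi$ be the projector onto $W_+$ along $W_-$. If $\rho\leq1$ and $W_\pm$ are $M$-invariant, then $P(z)=Y(z,x)\Pi Y(z,x)^{-1}$ is meromorphic at $z=\infty$. It is holomorphic there if $S=I$.
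\end{lem}

\begin{proof}
By Lemma \ref{lemdich}, $\dim W_++\dim W_-=n$. Let $v\in W_+\cap W_-$ and $s=(ze^{-i\theta})^\rho$. The function $g(s)=e^{-\kappa s}Zv$ is holomorphic for ${\rm Im}\,s\geq0$ and $|s|$ large, and satisfies $g'=O(1)g$. It decays exponentially at both ends of the real axis. So, for large $s_0$, it is of exponential type on ${\rm Im}\,s\geq s_0$ and decays exponentially on the boundary line. By Carlson's theorem \cite[\S5.8]{Tit39} such a function vanishes. Hence $v=0$.

If $W_\pm$ are $M$-invariant, then $P$ is single-valued. By \eqref{prep} it is $O(e^{c|z|^\rho})$. By Lemmas \ref{lemdich} and \ref{lemconst}, $Z\Pi Z^{-1}$ is bounded on the ray $\arg z=\theta$, and $Z(I-\Pi)Z^{-1}$ is bounded on the rays $\arg z=\theta+\pi/\rho\pm\ep$ for small $\ep>0$. So $P=O(z^J)$ on these three rays, and on $\arg z=\theta+2\pi$, with $J=0$ if $S=I$. Since $\rho\leq1$, these rays cut the sector $\theta\leq\arg z\leq\theta+2\pi$ into sectors of opening less than $\pi/\rho$. The Phragm\'en--Lindel\"of principle gives $P=O(z^J)$ in all of them.
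\end{proof}

\subsection{Deformations with one parameter}
The next lemma is the key step. It uses the fact that $Y$ is single-valued around the point where the eigenvalues coalesce.

\begin{lem}\label{lemloop}
Let a deformation over $(\C,0)$ be prepared of order $\rho=a/m$ on a punctured disc, with $a,m$ positive integers. Suppose that the eigenvalues of $N(t)$ are $t^w(\gamma_j+o(1))$ as $t\to0$, where $w$ is a positive integer and $\gamma_1\neq0$. Then for every small $t_0>0$ there is a point $(\theta,t_0,\kappa)\in\mc U$ such that $\kappa<0$, $W_+\neq0$, and $W_\pm$ are invariant under $M^{wm}$.
\end{lem}

\begin{proof}
Choose $\theta$ with $e^{i\rho\theta}\gamma_1<0$. Choose $\kappa_0\in(e^{i\rho\theta}\gamma_1,0)$ different from all ${\rm Re}(e^{i\rho\theta}\gamma_j)$, and set $\kappa=\kappa_0t_0^w$. Consider the path
\[
\psi\longmapsto\big(\theta-w\psi/\rho,\ t_0e^{i\psi},\ \kappa\big),\qquad 0\leq\psi\leq2\pi a .
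\]
The eigenvalues of $e^{i\rho\theta-iw\psi}N(t_0e^{i\psi})$ are $t_0^w(e^{i\rho\theta}\gamma_j+o(1))$, uniformly in $\psi$. So for small $t_0$ the path stays in $\mc U$, and $W_+\neq0$. It ends at $(\theta-2\pi wm,t_0,\kappa)$. Lemma \ref{lemconst} gives $W_+=M^{wm}W_+$. For $W_-$, replace $(\theta,\kappa)$ by $(\theta+\pi/\rho,-\kappa)$.
\end{proof}

To treat nilpotent pole parts we need orders $\rho<1$. The first part of the next proof is the standard construction of the generic formal structure of a flat connection, cf.\ \cite{Mal96}.

\begin{lem}\label{lemprep}
Let $T$ be a deformation of $\mc L$ over $(\C,0)$. After a base change $t\mapsto t^q$, one of the following holds on a small punctured disc:
\begin{enumerate}
\item[(a)] $T(\cdot,t)$ is a polynomial for each $t$;
\item[(b)] $T$ is prepared of some rational order $\rho>0$, where $N$ is diagonal, holomorphic at $t=0$, not identically zero, and $N(0)=0$.
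\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbb K$ be the algebraically closed field of convergent Puiseux series in $t$. By the Hukuhara--Turrittin--Levelt theorem over $\mathbb K$ \cite[Ch.\,3]{PS03}, there are $m\geq1$ and $\widehat S\in GL\big(n,\mathbb K((z^{-1/m}))\big)$ with
\[
T[\mc L]=\widehat S[\der_zQ+J/z].
\]
Here $Q$ is diagonal with entries in $z^{1/m}\mathbb K[z^{1/m}]$, the matrix $J\in M(n,\mathbb K)$ commutes with $Q$, and no two eigenvalues of $J$ differ by a non-zero element of $\frac1m\Z$. Write the matrix of the $t$-equation in this frame as $\der_tQ+\Theta$. Compatibility reads
\[
z\der_z\Theta-[z\der_zQ+J,\Theta]=\der_tJ .
\]
Split into blocks according to the distinct entries of $Q$. Comparing top degrees in $z$ shows that the off-diagonal blocks of $\Theta$ vanish. The coefficient of $z^k$ in $\Theta$, for $k\neq0$, is then killed by the invertible operator $k-{\rm ad}\,J$. So $\Theta$ does not depend on $z$.

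Let $S$ be a truncation of $\widehat S$ of such high order that the two matrices of the system for $Z=S^{-1}Y$ are $\der_zQ+O(z^{-1})$ and $\der_tQ+O(1)$, as formal series. Now $S$ and $Q$ involve only finitely many elements of $\mathbb K$. After a base change $t\mapsto t^q$, these are meromorphic at $0$ and holomorphic for $0<|t|\leq\delta$, and the top coefficient of $\det S$ has no zero there. The two matrices are then meromorphic in $z^{-1/m}$ and holomorphic in $t\neq0$, so the estimates hold locally uniformly.

If $Q=0$, the entire function $T(\cdot,t)=SZY_o^{-1}$ has polynomial growth, and (a) holds. Otherwise \eqref{prep} holds, with $N(t)z^\rho$ the top term of $Q$. It remains to prove that $N(t)\to0$ as $t\to0$.

By \eqref{prep}, $|T(z,t')|\leq c\exp(c|z|^\rho)$ for $|t'|=\delta$. By \eqref{est}, the function $t'\mapsto T(zt/t',t')$ is holomorphic on the whole disc $|t'|\leq\delta$. Evaluating at $t'=t$, the maximum principle gives
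\[
|T(z,t)|\leq c\exp\big(c\,|zt/\delta|^\rho\big).
\]
Thus $h_v(\theta,t)\leq c|t/\delta|^\rho$ for all $v$ and $\theta$. By Lemma \ref{lemdich}, the eigenvalues of $N(t)$ have modulus at most $c|t/\delta|^\rho$.
\end{proof}

\subsection{The splitting theorem}

\begin{defn}
A deformation of a regular singular connection is {\it regular} if its transport matrix is a polynomial in $z$. The {\it twist} $e^{zf}\otimes(\mc A,\mc C)$ by a holomorphic function $f(x)$ is $(\mc A+f,\mc C+\ed f)$. A deformation is {\it elementary} if it is a direct sum $\bigoplus_\alpha e^{zf_\alpha}\otimes R_\alpha$ with all $R_\alpha$ regular. It is {\it decomposable} if it is formally equivalent to an elementary one.
\end{defn}

A regular deformation is thus a holomorphic family of lattices $T^{-1}\C\{z^{-1}\}^n$ in one regular singular connection.

\begin{lem}\label{lemnil}
The pole part and the values of the deformation part of a regular deformation are nilpotent.
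\end{lem}

\begin{proof}
The solutions have polynomial growth, so $A$ is nilpotent. The determinant of $T$ is a polynomial without zeros, so $T^{-1}$ is a polynomial too. For a constant vector field $\xi$ we have $(\xi^kT)T^{-1}=z^kC(\xi)^k+O(z^{k-1})$. The degree of the left side is bounded independently of $k$. Hence $C(\xi)^k=0$ for large $k$.
\end{proof}

\begin{thm}\label{thsplit}
Let $T$ be a deformation of a regular singular connection $\mc L$.
\begin{enumerate}
\item If no ratio of two eigenvalues of $M$ is a root of unity other than $1$, then a convergent gauge transformation makes $T$ elementary.
\item If the eigenvalues of $A$ are holomorphic functions with pairwise distinct differentials at $x_o$, then, whatever $M$ is, a convergent gauge transformation splits $T$ into deformations of rank one.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $p\geq1$, the map $\lambda\mapsto\lambda^p$ is injective on the spectrum of $M$ and locally invertible. So $M$ is a polynomial in $M^p$, and every $M^p$-invariant subspace is $M$-invariant. We argue by induction on $n$, with $X$ a ball. After a twist by a function vanishing at $x_o$, we may assume ${\rm tr}\,A=0$.
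\vskip1mm
{\bf Case I: some $A(x)$ is not nilpotent.} We use $\rho=1$, $S=I$, $N=A$. Along a suitable curve $t\mapsto x_o+t^q\xi$, the eigenvalues of $A$ are holomorphic in $t$, vanish at $t=0$, and are not all identically zero. Lemma \ref{lemloop} gives a point $(\theta,x_1,\kappa)\in\mc U$ for which $W_\pm$ are $M$-invariant and $W_+\neq0$. Also $W_-\neq0$, because $\kappa<0$ and ${\rm tr}\,A=0$.

By Lemma \ref{lemconst}, the same $W_\pm$ are attached to $(\theta,x,\kappa)$ for all $x\in X$ near $x_1$. The matrix $P=Y\Pi Y^{-1}$ is single-valued and holomorphic on $\{R<|z|<\infty\}\times X$. By Lemma \ref{lemsplit}, its Laurent coefficients of positive degree vanish for $x$ near $x_1$. Hence they vanish on $X$, and $P$ is a horizontal projector, holomorphic near $(\infty,x_o)$. In a frame adapted to $P$, the deformation is a direct sum of two deformations of smaller rank. Their restrictions to $x_o$ are regular singular, with monodromies $M|_{W_\pm}$. The induction hypothesis applies to them.
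\vskip1mm
{\bf Case II: every $A(x)$ is nilpotent.} We prove that $T$ is regular. Restrict it to a line through $x_o$, and suppose that alternative (b) of Lemma \ref{lemprep} holds. By Lemma \ref{lemdich}, we have $h_v>0$ for some $v$, $\theta$ and $t$. Since $A$ is nilpotent, the same lemma shows that every solution is $O(e^{\ep|z|})$ on every ray, for all $\ep>0$. Therefore $\rho<1$.

Lemmas \ref{lemloop} and \ref{lemsplit} give a point $(\theta,t_0,\kappa)$ with $\kappa<0$, such that $W_+\neq0$ is $M$-invariant and $P$ is meromorphic at infinity. Let $v_1,\dots,v_k$ be a basis of $W_+$. Let $e(z)$ be a generator of $\bigwedge^k{\rm Im}\,P(z)$, meromorphic at infinity. Then
\[
\omega:=Yv_1\wedge\dots\wedge Yv_k=z^\beta e^{\varphi(z)}e(z)
\]
for some $\beta\in\C$ and some $\varphi$, single-valued and holomorphic for large $|z|$. We have ${\rm Re}\,\varphi\leq c|z|^\rho$ with $\rho<1$. The Borel--Carath\'eodory inequality, applied to the entire part of $\varphi$, shows that $\varphi$ is bounded. So on the ray $\arg z=\theta$, $|\omega|$ is bounded below by a power of $|z|$. But on this ray $\omega=O(e^{k\kappa|z|^\rho})$, a contradiction.

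Thus (a) holds on every line through $x_o$. Consider the analytic sets
\[
X_l=\{x\in X:\ T(\cdot,x)\text{ is a polynomial of degree}\leq l\}.
\]
Each line meets some $X_l$ in uncountably many points, so its intersection with $X$ lies in $X_l$. Hence $X=\bigcup_lX_l$. By Baire's theorem $X=X_l$ for some $l$.
\vskip1mm
(2) Let $n\geq2$, and again make ${\rm tr}\,A=0$. On a generic line, Lemma \ref{lemloop} applies with $w=m=1$. So $W_\pm$ are $M$-invariant, and the argument of Case I splits the deformation. The summands inherit the hypothesis, and we conclude by induction.
\end{proof}

\section{Universality of integrable deformations}\label{secuniv}

\subsection{A resonant family}\label{secfam}
Let $\mc L=\mc L'\oplus\mc L''$ be a connection vanishing at $z=\infty$, with fundamental solution $Y_o=Y'\oplus Y''$. Suppose that $\phi\neq0$ is a constant matrix and $\nu=p/q$, with $p,q$ positive integers, is such that
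\begin{equation}\label{Ez}
E(z):=z^\nu\,Y'\phi\,(Y'')^{-1}\quad\text{is single-valued and holomorphic at }z=\infty .
\end{equation}
For $c\in\C$ consider the system
\begin{equation}\label{fam}
\der_zY=\begin{pmatrix}t^q+\mc L'&c\,t^pE/z\\0&\mc L''\end{pmatrix}Y,\qquad
\der_tY=\begin{pmatrix}q\,t^{q-1}z&c\,q\,t^{p-1}E\\0&0\end{pmatrix}Y .
\end{equation}

\begin{prop}\label{propfam}
The system \eqref{fam} is a deformation $T_c$ of $\mc L$, with diagonal pole and deformation parts. Moreover:
\begin{enumerate}
\item for $\rho=1$, $t>0$ and $0<\kappa<t^q$, the subspace $W(0,t,\kappa)$ equals $\{(-c\,\Gamma(\nu)\phi v,\,v)\}$;
\item if $c\neq0$ and $\nu\notin\Z$, the direct sum of $T_c$ with a constant deformation is never decomposable.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\sigma=zt^q$, $\sigma^\nu=z^\nu t^p$ and $\gamma(\sigma)=\int_0^\sigma e^{-s}s^{\nu-1}ds$. Differentiation shows that
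\[
\begin{pmatrix}e^\sigma Y'&0\\0&Y''\end{pmatrix}\begin{pmatrix}I&c\,\gamma(\sigma)\phi\\0&I\end{pmatrix}
\]
solves \eqref{fam}, and it equals $Y_o$ at $t=0$. This proves compatibility. Point (1) follows from $\gamma(\sigma)=\Gamma(\nu)+O(e^{-\sigma}\sigma^{\nu-1})$ as $\sigma\to+\infty$.

The series $g=\sum_{k\geq0}\der_\sigma^k\sigma^{\nu-1}$ solves $g'=g-\sigma^{\nu-1}$. It follows that, for $t\neq0$,
\[
\widehat P=\begin{pmatrix}I&\widehat H\\0&0\end{pmatrix},\qquad
\widehat H=c\,E(z)\sum_{k\geq0}(\nu-1)\cdots(\nu-k)\,t^{p-q(k+1)}z^{-k-1},
\]
is a formal horizontal projector. Extend it by zero on the constant summand. For small $t\neq0$, its constant term is the spectral projector of the pole part for the eigenvalue $t^q$.

There is no other formal horizontal projector $\widehat P_1$ with this constant term. Indeed, $\widehat P(I-\widehat P_1)$ and $(I-\widehat P)\widehat P_1$ define horizontal maps between summands whose pole parts have disjoint spectra. The leading coefficient of such a map intertwines the pole parts, so the map is zero.

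If the deformation were decomposable, then by Lemma \ref{lemnil} the projector onto the summands with $f_\alpha=t^q$ would equal $\widehat P$. The coefficients of $\widehat H$ would then be holomorphic at $t=0$. For $c\neq0$ and $\nu\notin\Z$ they have poles of unbounded order.
\end{proof}

\subsection{The structure of all integrable deformations}

\begin{thm}\label{thstr}$\quad$
\begin{enumerate}
\item If $\mc A_o$ is of exponential type and has no fractional resonance, then all its integrable deformations are decomposable.
\item If $A_o$ is diagonalizable and there is a fractional resonance, then some element of $\Id$ is not decomposable.
\end{enumerate}
In particular, for $A_o$ diagonalizable, all integrable deformations of \eqref{bnf} are decomposable if and only if $\mc D\cap\Q\subseteq\Z$.
\end{thm}

\begin{proof}
The monodromy of $\mc L_r$ in \eqref{model} is conjugate to $e^{2\pi iJ_r}$. So (1) follows from Theorems \ref{thred} and \ref{thsplit}(1).

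For (2), let $b,b'$ be eigenvalues of $B_r$ with $b-b'\in\Q\setminus\Z$ and $b-b'<0$. By the classical normal form at a Fuchsian point, a convergent gauge transformation splits $\mc L_r=B_r/z+O(z^{-2})$ as $\mc L'\oplus\mc L''$, where $\mc L'$ carries the exponents in $b+\Z$. The system $\der_z\Psi=\mc L'\Psi-\Psi\mc L''$ is Fuchsian at infinity, and $b-b'$ is one of its exponents. Let $-\nu$ be its smallest exponent in $b-b'+\Z$. Then $\nu>0$ and $\nu\in\Q\setminus\Z$. The method of Frobenius gives a non-zero solution $z^{-\nu}E(z)$ with $E$ holomorphic at infinity. This is \eqref{Ez}.

In Theorem \ref{thred}, take the deformation \eqref{fam} with $c=1$ in the block $r$, and constant deformations in the other blocks. The result lies in $\Id$. It is not decomposable, by Proposition \ref{propfam}(2) applied after twisting by $-u_r$.
\end{proof}

By Theorem \ref{thgev} and Section \ref{secblocks}, the decomposable deformations are exactly the $F_*\wt T$ with $\wt T$ elementary. So in case (1) all deformations are constructed from regular ones.

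\subsection{The deformations induced by Sabbah's deformation}
Put $\Lambda(\bm u)=\diag(u^1,\dots,u^n)$. A {\it formal diagonalization} of \eqref{bnf} is an $F\in GL(n,\C[[z^{-1}]])$ such that
\[
A_o+B_o/z=F\big[\Lambda(\bm u_o)+\diag(b_1,\dots,b_n)/z\big].
\]
Up to the order of the indices this is a case of \eqref{model}, so $F$ is Gevrey. We define a deformation over $(\C^n,\bm u_o)$ by
\[
\nabla^F:=F_*\exp\big(z\Lambda(\bm u-\bm u_o)\big).
\]
Under the Property PNR, Sabbah's deformation has a formal simplification with $f_i=u^i$ \cite[Th.\,4.9]{Sab21a}, \cite[Th.\,4.11]{Cot21}. By Lemma \ref{lemrig} it equals $\nabla^F$, where $F$ is the restriction of that simplification to $\bm u_o$. Note that $\mc D\cap\Z=\emptyset$ implies the Property PNR.

\begin{thm}\label{thuniv}
Assume that \eqref{bnf} has a formal diagonalization $F$.
\begin{enumerate}
\item A deformation is induced by $\nabla^F$ if and only if it has a formal simplification over $F$, and the base change is then unique. Hence $\Ifs$ is the class of the deformations induced by the various $\nabla^F$. It contains $\Igend$. If $\mc D\cap\Z=\emptyset$, then $\IJ=\Ifs$.
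\item If $\mc D\cap\Q\subseteq\Z$, then $\Ifs=\Idv=\Id=\IC$. Otherwise $\Ifs\neq\Id$.
\item If $\mc D\cap\Q=\emptyset$, then $\IJ=\Id=\IA=\IC$. Otherwise no countable set of integrable deformations induces all the elements of $\Id$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{lemrig}, $T$ has a formal simplification over $F$ if and only if $T=F_*\exp(z\Lambda(f-\bm u_o))$ for some $f\colon(X,x_o)\to(\C^n,\bm u_o)$. This says that $T=f^*\nabla^F$. The map $f$ is unique, because $F_*$ is injective.

By Theorems \ref{thred} and \ref{thsplit}(2), an element of $\Igend$ is formally a sum of deformations of rank one. A deformation of rank one is a twist of a constant one, and a connection of rank one is holomorphically equivalent to some $u+b/z$. So $\Igend\subseteq\Ifs$.

Let $\mc D\cap\Z=\emptyset$. Let $\Phi$ be a formal simplification over another diagonalization $F'$, with data $u_o'^{\,j},b'_j$. The entries of $g=F^{-1}F'$ satisfy
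\[
\der_zg_{ij}=\big(u_o^i-u_o'^{\,j}+(b_i-b'_j)/z\big)g_{ij}.
\]
If $g_{ij}\neq0$, then $u_o^i=u_o'^{\,j}$, $b_i-b'_j\in\Z$, and $g_{ij}$ is a multiple of $z^{b_i-b_j'}$. So each column of $g$ has only one non-zero entry. Since $g(\infty)$ is invertible, $g$ is a constant monomial matrix. Then $\Phi g^{-1}$ is a formal simplification over $F$. Hence $\IJ=\Ifs$.
\vskip1mm
(2) Elements of $\Ifs$ are decomposable, so the second claim follows from Theorem \ref{thstr}(2). Let $\mc D\cap\Q\subseteq\Z$. We have $\Ifs\subseteq\Idv\subseteq\Id$ by \cite[Th.\,4.22]{Cot21}, and clearly $\Id\subseteq\IC$. By Theorem \ref{thstr}(1), every deformation is formally equivalent to
\begin{equation}\label{dec}
\bigoplus\nolimits_\alpha e^{zf_\alpha}\otimes R_\alpha,\qquad R_\alpha\text{ regular}.
\end{equation}

The restriction to $x_o$ of each summand is formally diagonalizable. Indeed, the columns $e_i$ of $F$ form a basis of $\C[[z^{-1}]]^n$ with $\nabla^o_{\der_z}e_i=-(u_o^i+b_i/z)e_i$. Their projections to a summand satisfy the same equations and generate it. By Nakayama's lemma some of them form a basis of it.

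Suppose now that the deformation lies in $\IC$. The values of the deformation part $C_\alpha$ of $R_\alpha$ are nilpotent by Lemma \ref{lemnil}, and diagonalizable on a dense set. So $C_\alpha=0$, and $R_\alpha$ is constant. By the preceding paragraph, \eqref{dec} is then formally equivalent to a diagonal system. Hence $\IC\subseteq\Ifs$.
\vskip1mm
(3) Let $\mc D\cap\Q=\emptyset$. In view of (1), (2) and $\Id\subseteq\IA$, it suffices to prove $\IA\subseteq\Ifs$. For an element of $\IA$, the pole part of $R_\alpha$ in \eqref{dec} is nilpotent, and diagonalizable on a dense set. So it vanishes, and \eqref{int} gives $C_\alpha=[B_\alpha(x),C_\alpha]$. The eigenvalues of $B_\alpha(x_o)$ are exponents at one eigenvalue of $A_o$. Therefore $1$ is not an eigenvalue of ${\rm ad}\,B_\alpha(x)$ near $x_o$. Thus $C_\alpha=0$, and we conclude as in (2).

Conversely, let $\nu=b_j-b_i\geq0$ be rational, with $i\neq j$ and $u_o^i=u_o^j=u_r$. Use $F$ in Theorem \ref{thred}, so that $\mc L_r$ is a constant diagonal matrix divided by $z$. Let $E_{ij}$ denote the matrix units, and take $Y_o$ diagonal. We define deformations $T_c$ of $\mc L_r$, for $c\in\C$.
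\begin{itemize}
\item If $\nu>0$, let $T_c$ be \eqref{fam}, with $\mc L'=b_i/z$ and $\phi=E_{ij}$.
\item If $\nu=0$, let $T_c=\exp\big(zt(E_{ii}+cE_{ij})\big)$. The projector $E_{ii}+cE_{ij}$ commutes with $\mc L_r$, and its kernel is $W(0,t,\kappa)$ for $0<\kappa<t$.
\end{itemize}
Completing $T_c$ by constant deformations of the other blocks, we get elements of $\Id$. In both cases the subspace $W(0,t,\kappa)$, for $t>0$ and small $\kappa>0$, is independent of $t$ and determines $c$.

Suppose that countably many deformations induce all these elements. By Theorem \ref{thred}, their $r$-th components induce all the $T_c$. So each of the uncountably many subspaces just found is a value of $W$, with $\rho=1$, for one of these components. But for a given deformation the open set $\mc U$ has countably many components, and so $W$ takes countably many values on it by Lemma \ref{lemconst}. This is a contradiction.
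\end{proof}

\subsection{Existence of a universal deformation}

\begin{thm}\label{thQ1}
Let $A_o$ be diagonalizable. The following are equivalent:
\begin{enumerate}
\item \eqref{bnf} has a versal deformation;
\item \eqref{bnf} has a universal deformation, with base of dimension $n$;
\item for each $r$, either $\dim V_r=1$, or $\dim V_r=2$ and $B_r$ is not diagonalizable.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1). Assume (1). Extend the elements of $V_r^*$ by zero on the other eigenspaces. Call a pair of non-zero elements $v\in V_r$, $\ell\in V_r^*$ {\it admissible} if $\ell(v)=\ell(B_rv)=0$. For such a pair, $H=v\otimes\ell$ satisfies
\[
H^2=0,\qquad [A_o,H]=0,\qquad HB_oH=0 .
\]
Hence $I+ztH$ is a transport matrix, with deformation part $H\,\ed t$. By versality, all these $H$ are values at $x_o$ of one form $C$ with $C\wedge C=0$. So they commute.

Suppose that (3) fails for $r$. If $\dim V_r\geq3$, every $v\neq0$ belongs to an admissible pair. If $\dim V_r=2$ and $B_r$ is diagonalizable, every eigenvector of $B_r$ does. In both cases these vectors span $V_r$. So there are admissible pairs $(v,\ell)$, $(v',\ell')$ with $\ell(v')\neq0$. Then $v,v'$ are independent, and
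\[
[v\otimes\ell,\,v'\otimes\ell']=\ell(v')\,v\otimes\ell'-\ell'(v)\,v'\otimes\ell\neq0 .
\]
This contradiction proves (3).

Assume (3). No $B_r$ has two distinct eigenvalues, so we may take $\mc L_r=B_r/z$ in \eqref{model}. By Theorem \ref{thred}, it suffices to show that $B_r/z$ has a universal deformation with base of dimension $\dim V_r$. In rank one this is $e^{zu}$. In rank two it is known from \cite{Her21}; we include a short proof.

Let $B_r=bI+E_{12}$. Write $C=\ed K$ with $K(x_o)=0$. By \eqref{int}, $A=K+[K,B_r]$ and $[A,\ed K]=0$. Restrict to a curve through $x_o$. The traceless parts of $K$ and $A$ have the form
\[
\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix},\qquad
\begin{pmatrix}\alpha-\gamma&\beta+2\alpha\\ \gamma&\gamma-\alpha\end{pmatrix}.
\]
Commuting traceless $2\times2$ matrices are linearly dependent, so $(\alpha-\gamma)\gamma'=\gamma\alpha'$. If $\gamma\not\equiv0$, this gives $(\alpha/\gamma)'=-\gamma'/\gamma$. That is impossible: the right side has a non-zero residue at the origin, and the left side has none. So $\gamma=0$, and $\alpha\beta'=(\beta+2\alpha)\alpha'$. If $\alpha\not\equiv0$, this gives $(\beta/\alpha)'=2\alpha'/\alpha$, which is impossible for the same reason. Hence $K=fI+gE_{12}$ for unique functions $f,g$. Therefore $\exp\big(z(u^1I+u^2E_{12})\big)$ is a universal deformation of $B_r/z$.
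\end{proof}

In particular, when $A_o$ has a repeated eigenvalue, a universal deformation never exists under the Property PNR. Degenerate systems with a universal deformation nevertheless exist in every rank $n\geq2$.

\appendix
\section{Examples}\label{app}

\subsection{The inclusions $\Ifs\subseteq\Idv\subseteq\Id$ can be strict}\label{appstrict}
A deformation lies in $\Idv$ if a gauge transformation independent of $z$ brings it to the form
\[
\der_zY=\big(\Delta(x)+\mc B(x)/z\big)Y,\qquad \ed Y=\big(z\,\ed\Delta-\varpi\big)Y,
\]
where $\Delta$ is diagonal, and the off-diagonal parts of $\mc B$ and $\varpi$ are $[L,\Delta]$ and $[\ed\Delta,L]$ for a holomorphic matrix $L(x)$.

Take $n=2$, $A_o=0$ and $B_o=\diag(0,\nu)$, with $\nu=p/q$ positive and not an integer. The Property PNR holds. The system \eqref{fam} with $c=1$ has
\[
\Delta=\diag(t^q,0),\qquad \mc B=B_o+t^pE_{12},\qquad \varpi=-q\,t^{p-1}E_{12}\,\ed t .
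\]
It lies in $\Id\setminus\Ifs$ by Proposition \ref{propfam}. For $(p,q)=(3,2)$ it lies in $\Idv$, with $L=-tE_{12}$. For $(p,q)=(1,2)$ it does not. Indeed, a gauge transformation keeping $\Delta$ diagonal is a monomial matrix, and the entry $t$ of $\mc B$ is not divisible by $t^2$.

\subsection{Equal exponents}
If $0\in\mc D$, Sabbah's deformation depends on the basis chosen to diagonalize the blocks $B_r$. For instance, let $A_o=B_o=0$ and $n\geq2$. Every $P\in GL(n,\C)$ is a formal diagonalization, and $\nabla^P=\exp(zP\Lambda(\bm u)P^{-1})$ lies in $\Igend$. It is induced by $\nabla^I$ only if $P$ is monomial. So, when $0\in\mc D$, the first inclusion in \eqref{chain} must be read with the basis allowed to depend on the deformation, as in Theorem \ref{thuniv}(1).

\end{document}
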